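# Bounds on the IMPS frequency of the dye-sensitised cell with a nonlinear back reaction

Claude

*Autonomous unpublished manuscript*

**Abstract**

Electron transport in a dye-sensitised cell is usually characterised by the frequency $\omega_{\min}$ at the bottom of its intensity modulated photocurrent (IMPS) arc. With exponential traps and a nonlinear back reaction, this frequency has been found numerically or from approximations of unknown accuracy. Here explicit upper and lower bounds are proved in the quasi-static multiple trapping model, with the non-uniform short-circuit density retained. They rest on a proof that the photocurrent following a weak light pulse is log-convex in time. For uniform generation they give
$$\omega_{\min}=\frac{\bar G}{\bar Q}\left[\frac{\eta}{\beta}+\mu(1-\eta)\right]\bigl(1+O(\beta)\bigr),$$
where $\bar G$ is the generation rate, $\bar Q$ the mean trapped density, $\eta$ the collection efficiency, $\beta$ the trap parameter and $\mu$ the reaction order. For $\beta=0.2$, $\mu=1$ or $2$, and losses up to 30%, the error is below 10%. The bounds also relate the collection loss to the photovoltage (IMVS) frequency, and show that a weak back reaction can slow the photocurrent response.

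## 1 Introduction

In a dye-sensitised cell, electrons injected into porous TiO$_2$ diffuse to the anode. They spend most of the journey in traps, and some are lost to I$_3^-$ in the electrolyte. IMPS and IMVS probe this competition by weakly modulating a steady intensity $I_0$, at short and open circuit respectively.

The spectra are known exactly for constant coefficients [2]. Kambili et al. [1] included an exponential trap distribution and a second order back reaction. Their main result was numerical: for $\beta=0.2$, a logarithmic plot of $\omega_{\min}$ against $I_0$ has slope about 0.8, as in experiment. They identified $1/\omega_{\min}$ with the mean transit time. They left open how IMVS would behave, and whether a first order reaction could fit equally well.

The law $I_0^{1-\beta}$ for trap-limited transport is known [3]. Most later work uses the quasi-static approximation for the traps [4,5], with a back reaction that is sublinear in the free electron density [6–8]. The closest earlier work is that of Schlichthörl, Park and Frank [9]. They estimated both time constants from steady profiles with nonlinear recombination, and obtained an approximate expression for $\eta$. The common rule that $1-\eta$ equals the ratio of the IMPS and IMVS times has been criticised [10], and simulations show that short-circuit recombination biases such estimates [11]. Recent joint analyses of the two spectroscopies concern distinguishing transport from recombination [12]. To my knowledge, none of this work bounds $\omega_{\min}$ for the nonlinear, non-uniform problem.

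Below, closed-form bounds are proved for $\omega_{\min}$, the mean transit time and the slowest decay rate. The leading expression in the abstract is also what a spatially lumped charge balance would suggest. The new results are the error bounds and the log-convexity behind them. The ordering arguments come from the theory of total positivity and first-passage times [13,14]. All quoted numbers are evaluations of explicit formulae, and no simulation is used.

## 2 Method

The free density $n$ and trapped density $Q$ obey
$$\frac{\partial Q}{\partial t}=D\frac{\partial^2n}{\partial x^2}+G(x)-kQ^\mu,\qquad Q=N_t\frac{\pi\beta}{\sin\pi\beta}\left(\frac n{N_c}\right)^\beta .$$
Here $N_t$ is the trap density and $N_c$ the conduction band density of states. Light enters through the anode. This is the model of [1] when the traps equilibrate quickly and hold nearly all the charge, $n\ll N_c$, the dark density is negligible and the anode is a perfect sink. Throughout,
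$$0<\beta<1,\qquad \mu\ge1,\qquad b=\beta\mu\le1 .$$

Measure length in units of the thickness $d$, and $n$ in units of $n_*=\bar Gd^2/D$, where $\bar G$ is the mean of $G$. Measure $Q$ in units of $Q_*=Q(n_*)$, and time in units of $Q_*/\bar G\propto I_0^{\beta-1}$. The steady state satisfies
$$-n''=g-R,\qquad n(0)=n'(1)=0,\qquad Q=n^\beta,\quad R=\kappa n^b, \tag{1}$$
where $\kappa\propto I_0^{\,b-1}$, $g=\alpha e^{-\alpha x}/(1-e^{-\alpha})$, and $\alpha$ is the optical thickness. Uniform generation is $\alpha=0$, $g=1$. Integrals over $x$ run from 0 to 1, and bars denote means. The collection efficiency is $\eta=n'(0)=1-\bar R$.

**Small signals.** Put
$$C=\beta Q/n,\qquad R_n=bR/n,\qquad L=-\frac{d^2}{dx^2}+R_n,\qquad A=C^{-1}L .$$
The IMPS response at $s=i\omega$ is $\Phi(s)=\phi_s'(0)$, where $(L+sC)\phi_s=g$ with the boundary conditions of (1). Write $\phi=\phi_0$. Define $\omega_{\min}$ as the lowest frequency at which $\operatorname{Im}\Phi(i\omega)$ has a local minimum.

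Both $C$ and $R_n$ are integrable. Thus $A$ is a regular Sturm–Liouville operator, self-adjoint for $(f_1,f_2)=\int Cf_1f_2$. Its lowest eigenvalue $\lambda>0$ is the slowest decay rate, with eigenfunction $e>0$.

Let $L\psi=0$, $\psi(0)=1$, $\psi'(1)=0$. This function is positive and nonincreasing. Green's identity gives $z'(0)=\int\psi Lz$ for $z$ in the domain of $A$. Hence $\Phi(s)/\Phi(0)$ is the Laplace transform of
$$h(t)=(\psi,Ae^{-tA}u_0)/\Phi(0),\qquad u_0=g/C .$$
The mean transit time and the weight of the slowest mode are
$$\tau=-\frac{\Phi'(0)}{\Phi(0)}=\frac{\int C\phi\psi}{\int g\psi},\qquad w=\frac{\int Ce\psi\,\int ge}{\int Ce^2\,\int g\psi}. \tag{2}$$
In particular $h(t)\sim w\lambda e^{-\lambda t}$ at long times.

**Finite capture rate.** Suppose that a trap's occupancy obeys $\dot f=c[n(1-f)-n_Ef]$, while the loss remains $R(n)$. Linearising and summing over levels replaces $sC$ by the trap admittance (compare [15])
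$$Y=c\,[Q(n+s/c)-Q(n)] .$$
For $s=i\omega$, $\operatorname{Re}Y\ge0$, and Taylor's theorem gives $|Y-sC|\le(1-\beta)\omega^2C/(2cn)$.

By Green's identity, the change in $\Phi$ is $\int(sC-Y)\psi_c\phi_s$, where $\psi_c$ is defined like $\psi$ with $L+Y$ in place of $L$. Kato's inequality and the maximum principle give $|\psi_c|\le\psi$ and $|\phi_s|\le\phi$. Therefore
$$|\Phi_c(i\omega)-\Phi(i\omega)|\le\frac{(1-\beta)\omega^2}{2c}\int\frac{C\phi\psi}{n}<\infty .$$
So **the bounds on $\tau$ below hold at every capture rate**. Those on $\lambda$ and $\omega_{\min}$ concern the quasi-static limit, $c\,n(1)\tau\gg1$.

**Ordering.** For positive functions write $f_1\preceq f_2$ if $f_2/f_1$ is nondecreasing, and put $\langle u\rangle_f=\int uf/\int f$. Chebyshev's integral inequality states that
$$f_1\preceq f_2\ \Longrightarrow\ \langle u\rangle_{f_1}\le\langle u\rangle_{f_2}\quad\text{for nondecreasing }u. \tag{3}$$
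The inequality reverses for nonincreasing $u$.

**Lemma 1.** Let $M=-d^2/dx^2+V$ with $V\ge0$. Let $U,Z$ be continuous on $[0,1]$, and positive and $C^2$ on $(0,1]$. Suppose $U(0)=Z(0)=0$, $U'(1)\le0=Z'(1)$ and $MZ>0$. If $MU/MZ$ is nonincreasing, then $U\preceq Z$.

*Proof.* Otherwise, for some $\epsilon>0$, the function $z=Z-\epsilon U$ has $z(x_1)>0>z(x_2)$ with $x_1<x_2$. At a positive maximum of $z$ in $(0,x_2)$ we have $Mz\ge0$. Since $Mz/MZ$ is nondecreasing, $Mz\ge0$ from there on. Beyond that point $z$ is concave wherever it is negative, so once negative it keeps a negative slope. This contradicts $z'(1)\ge0$. ∎

## 3 Results

Assume that there is a number $r$ with
$$\max R\le r<g(1). \tag{H}$$
For uniform generation this always holds with $r=\max R$. Indeed $R\le1$ at the maximum of $n$, and equality would force $n$ to be constant.

For $\alpha>0$, let $n_0$ solve (1) with $\kappa=0$, and put $\gamma=2n_0(1)=2\int xg$. Since $n\le n_0$, it suffices that $\kappa(\gamma/2)^b<g(1)$. The parameters of [1] give $\alpha=1.38$, $g(1)=0.464$, $\gamma=0.777$ and
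$$\max R\le0.23\,(I_0/10^{15}\,\mathrm{m^{-2}s^{-1}})^{-0.6}.$$
Thus (H) holds for them at all $I_0\ge10^{15}\,\mathrm{m^{-2}s^{-1}}$.

The bounds use $v=x(2-x)$ and
$$B_j=\int v^j=\frac{\sqrt\pi\,\Gamma(1+j)}{2\,\Gamma(3/2+j)},\qquad T(i,j)=\frac{B_{i+j}}{B_iB_j},\qquad g_j=\langle g\rangle_{v^j},$$
$$\theta=\frac{g(1)-r}{\eta},\quad \sigma=\frac{br}{\gamma-r},\quad a=1-(1-\beta)\theta,\quad p=1+\frac a2,\quad q=\frac{3a}2 .$$
The proofs allow any smaller positive $\theta$ and any larger $\sigma$.

### 3.1 Steady State Results

Under (H), $n$ is increasing and concave, and $g-R$ is positive and nonincreasing. So is the function
$$W=Ln=g-(1-b)R .$$

**Lemma 2.** $v^\theta\preceq n\preceq v$, $\ R_n\le2\sigma/v$, and $v^{-\sigma}\preceq\psi$.

*Proof.* Write $n'=(1-x)m$, where $m(x)$ is the mean of $g-R$ over $[x,1]$. Then $m$ is nonincreasing, with $g(1)-r\le m\le\eta$. Integration gives $n=v\tilde m/2$ with $m\le\tilde m\le\eta$. Hence
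$$\vartheta:=\frac{d\ln n}{d\ln v}=\frac m{\tilde m}\in[\theta,1],$$
which is the first claim.

It follows that $n\ge n(1)v$. Also $2n(1)=2\int x(g-R)\ge\gamma-r$, so $R_n\le2\sigma/v$. Finally, $R_n$ and $\psi$ are nonincreasing, so
$$-\psi'(x)=\int_x^1R_n\psi\le(1-x)R_n\psi\le\sigma\psi v'/v .\qquad∎$$

Since $R\ge R(1)v^b$, we may take $r=(1-\eta)/B_b$ whenever this is below $g(1)$. The bounds then involve only the efficiency, with no need for $\kappa$.

We have $\langle Q\rangle_{v^j}/\bar Q=\langle v^j\rangle_Q/B_j$. Lemma 2 and (3) therefore give
$$T(j,\theta\beta)\le\frac{\langle Q\rangle_{v^j}}{\bar Q}\le T(j,\beta)\quad(j>0),\qquad \frac{\langle Q\rangle_{v^j}}{\bar Q}\ge T(j,\beta)\quad(-1<j\le0). \tag{4}$$
The same inequalities hold for $R$, with $b$ in place of $\beta$.

### 3.2 IMPS Results

The first step is to determine the shape of the response.

**Theorem 1.** Under (H), $h$ is a log-convex probability density on $(0,\infty)$.

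*Proof.* Since $u_0=gn^{1-\beta}/\beta$, equation (1) gives
$$\beta\frac{Lu_0}{g}=n^{-\beta}\bigl[(1-\beta)g+(b+\beta-1)R\bigr]+\beta(1-\beta)n^{-1-\beta}n'^2+2\alpha(1-\beta)n^{-\beta}n'-\alpha^2n^{1-\beta}.$$
The last three terms are nonincreasing in $x$. The derivative of the first is
$$-\alpha(1-\beta)gn^{-\beta}-n'n^{-1-\beta}\bigl[\beta(1-\beta)(g-R)+b(1-b)R\bigr]\le0 .$$
Thus $Lu_0/g$ is nonincreasing.

Fix $s>0$. Put $M=L+sC$, $J=(1+A/s)^{-1}$ and $u_j=J^ju_0$, so that $Mu_j=sCu_{j-1}$. We have $u_0'(1)\le0$, and $Mu_0/Mu_1=1+Lu_0/(sg)$ is nonincreasing. Lemma 1 gives $u_0\preceq u_1$. Since $Mu_j/Mu_{j+1}=u_{j-1}/u_j$, induction gives $u_j\preceq u_{j+1}$ for all $j$.

For $j\ge1$ put $h_j=u_j'(0)>0$. The ordering implies $u_{j+1}\ge(h_{j+1}/h_j)u_j$. Apply the positivity-preserving operator $J$ and take slopes at $x=0$. This gives $h_{j+2}h_j\ge h_{j+1}^2$.

By the spectral theorem, $h_j=(\psi,AJ^ju_0)\to\Phi(0)h(t)$ as $s\to\infty$ with $j/s\to t>0$. Log-convexity passes to the limit, and $\int_0^\infty h\,dt=1$ by normalisation. ∎

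The function $K(t)=e^{\lambda t}h(t)$ is therefore convex, with limit $w\lambda$, and so it is nonincreasing. It follows that $\tau\le1/\lambda$ and $h\ge w\lambda e^{-\lambda t}$. Consequently
$$\left|\frac{\Phi(i\omega)}{\Phi(0)}-\frac{w\lambda}{\lambda+i\omega}\right|\le1-w .$$
This explains why the arc is nearly a semicircle although $C$ diverges at the anode. Log-convexity also locates the minimum of the arc.

**Lemma 3.** Under (H), $\omega_{\min}\ge\lambda$. If $w>3/5$, then
$$\omega_{\min}\le X(w)\lambda,\qquad X(w)=\tan\frac{\pi+\delta}4,\qquad \delta=\arcsin\frac{3(1-w)}{2w}.$$
If $w\ge0.7$, the deepest minimum of $\operatorname{Im}\Phi$ also lies in $[\lambda,X(w)\lambda]$.

*Proof.* Put $F(\omega)=-\operatorname{Im}\Phi(i\omega)/\Phi(0)=\int_0^\infty h\sin\omega t\,dt$. We use Pólya's representation: a nonnegative, convex, nonincreasing function is a constant plus a positive mixture of triangles $(l-t)_+$.

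For $\omega<\lambda$, the function $e^{\omega t}h$ is of this type and is not constant. Rescale time so that $\omega=1$. In $F'=\int_0^\infty th\cos t\,dt$, a triangle contributes
$$\int_0^l(l-t)\,te^{-t}\cos t\,dt=\tfrac12\bigl[1-e^{-l}\bigl(\cos l+(1+l)\sin l\bigr)\bigr].$$
This is positive because $\cos l+(1+l)\sin l\le1+l+l^2/2+l^4/24<e^l$. A constant contributes zero. Hence $F'>0$ on $(0,\lambda)$.

Next, $h-w\lambda e^{-\lambda t}=e^{-\lambda t}(K-w\lambda)$ is a mixture of the densities $2(l-t)_+/l^2$, with total mass $1-w$. With $u=\omega l/2$, each such density has
$$F_l=\frac{2u-\sin2u}{2u^2},\qquad \omega F_l'=\frac{2\cos u\,(\sin u-u\cos u)}{u^2}.$$
For $u\le\pi/2$ we have $0\le\omega F_l'\le\frac23u\cos u\le\frac38$. On $[\pi/2,\pi]$ we have $F_l'\le0$. For $u\ge\pi$ we have $\omega F_l'\le\pi^{-2}$ and $F_l\le(2\pi+1)/(2\pi^2)$. Thus $\omega F_l'\le3/8$ and $0\le F_l\le2/\pi$ everywhere.

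Writing $\omega=\lambda\tan\chi$, we obtain
$$\omega F'\le\frac w4\sin4\chi+\frac38(1-w),\qquad \frac w2\sin2\chi\le F\le\frac w2\sin2\chi+\frac2\pi(1-w).$$
So $F'<0$ for $\pi+\delta<4\chi<2\pi-\delta$, which proves the upper bound. For $4\chi\ge2\pi-\delta$ and $w\ge0.7$,
$$F\le\frac w2\left[\sin\frac\delta2+\frac{4(1-w)}{\pi w}\right]<0.9\,\frac w2<F(\lambda).\qquad∎$$

The main result follows by estimating $\lambda$ and $w$. Define
$$\Lambda(j,\nu)=\frac{g_j-(1-b)(1-\eta)\,T(j,\nu b)}{T(j,\nu\beta)},\qquad w_*=\frac{g_pB_pB_{q-\sigma}}{g_{-\sigma}B_{-\sigma}B_{p+q}} .$$

**Theorem 2.** Assume (H) and $\sigma<1$. Then $w\ge w_*$, and
$$\Lambda(p,1)\le\beta\bar Q\lambda\le\Lambda(\theta,\theta), \tag{5}$$
$$1-\frac{(1-b)r}{g(1)}\le\frac{\beta\bar Q}{\tau}\le\Lambda(-\sigma,1). \tag{6}$$
If $w_*>3/5$, then
$$\boxed{\ \Lambda(p,1)\le\beta\bar Q\,\omega_{\min}\le X(w_*)\,\Lambda(\theta,\theta).\ } \tag{7}$$

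*Proof.* **The slowest mode.** For $U=v^p$,
$$\frac{AU}U=\frac{2p}\beta\,n^{1-\beta}\left[\frac{1+a}v-\frac a{v^2}\right]+\frac{\mu R}Q .$$
The last term is nondecreasing because $\mu\ge1$. Put $\tilde a=1-(1-\beta)\vartheta\in(0,a]$. The derivative of the first term with respect to $\ln v$ is a positive multiple of
$$a(1+\tilde a)-\tilde a(1+a)v\ge a-\tilde a\ge0 .$$
So $AU/U$ is nondecreasing.

The Wronskian $e'U-eU'$ vanishes at both ends and has derivative $CeU(AU/U-\lambda)$. It is therefore nonpositive. Together with Lemma 2, this gives
$$e\preceq v^p,\qquad Ce\preceq v^{p-(1-\beta)\theta}=v^q .$$
Also $\psi\preceq e$, because $e'\psi-e\psi'$ has derivative $-\lambda Ce\psi$ and vanishes at $x=1$.

**The rate.** Self-adjointness gives $\int eW=\lambda\int Cne$. Rayleigh's principle with trial function $n$ gives an upper bound. Thus
$$\frac{\langle W\rangle_e}{\langle Q\rangle_e}=\beta\lambda\le\frac{\langle W\rangle_n}{\langle Q\rangle_n}. \tag{8}$$
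Now $W$ is nonincreasing and $Q$ is increasing. By (3), we may replace $e$ by $v^p$ in the lower bound and $n$ by $v^\theta$ in the upper bound. Applying (4) to $Q$ and $R$ gives (5).

**The weight.** Since $\psi/e$ is nonincreasing and $Ce\preceq v^q$, (3) gives $\int Ce\psi/\int Ce^2\ge\int v^q\psi/\int v^qe$. Hence
$$w\ge\frac{\int ge}{\int v^qe}\cdot\frac{\int v^q\psi}{\int g\psi}\ge\frac{\int gv^p}{B_{p+q}}\cdot\frac{B_{q-\sigma}}{\int gv^{-\sigma}}=w_* .$$
The second step applies (3) twice, using that $v^q/g$ increases, $e\preceq v^p$ and $v^{-\sigma}\preceq\psi$. Since $X$ is decreasing, Lemma 3 and (5) give (7).

**The transit time.** The ratio $Ln/L\phi=W/g$ is nonincreasing, so $n\preceq\phi$ by Lemma 1. Therefore $\phi/n\ge\Phi(0)/\eta$. Using $\Phi(0)=\int g\psi$ and $\eta=\int W\psi$ in (2),
$$\tau\ge\beta\langle Q\rangle_\psi/\langle W\rangle_\psi . \tag{9}$$
Replacing $\psi$ by $v^{-\sigma}$ and applying (4) gives the right side of (6).

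For the left side, $C\phi/g=\beta(Q/g)(\phi/n)$ increases and $g\psi\preceq g$. Hence $\tau\le\int C\phi$. Finally $W\ge[1-(1-b)r/g(1)]\,g$, so the maximum principle gives $n\ge[1-(1-b)r/g(1)]\,\phi$. ∎

For uniform generation $g_j=\gamma=1$, and the bounds contain only gamma functions. Define
$$\Omega=\frac1{\bar Q}\left[\frac\eta\beta+\mu(1-\eta)\right].$$
Fix $\mu$ and $\eta>0$, take $r=(1-\eta)/B_b$, and let $\beta\to0$. Then $1-\theta$, $\sigma$, $a$ and $1-w_*$ are all $O(\beta)$. Hence **$\lambda$, $1/\tau$ and $\omega_{\min}$ all equal $\Omega\,(1+O(\beta))$**, and the bounds are asymptotically exact.

Table 1 evaluates the bounds at the value of $\beta$ used in [1].

**Table 1.** Bounds for $\beta=0.2$ and uniform generation, rounded outwards. The last column follows from (10).

| $\mu$ | $1-\eta$ | $w\ge$ | $\beta\bar Q\lambda$ | $\beta\bar Q/\tau$ | $\beta\bar Q\omega_{\min}$ | $\omega_{\min}/\omega_{oc}$ |
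|---|---|---|---|---|---|---|
| any | 0 | 0.91 | 0.94–0.95 | 1 | 0.94–1.01 | — |
| 2 | 0.1 | 0.90 | 0.87–0.89 | 0.92–0.95 | 0.87–0.96 | 6.9–7.7 |
| 2 | 0.2 | 0.88 | 0.81–0.83 | 0.85–0.90 | 0.81–0.92 | 4.5–5.2 |
| 2 | 0.3 | 0.84 | 0.75–0.77 | 0.77–0.87 | 0.75–0.89 | 3.4–4.1 |
| 1 | 0.1 | 0.91 | 0.86–0.87 | 0.91–0.93 | 0.86–0.94 | 43–47 |
| 1 | 0.3 | 0.88 | 0.70–0.71 | 0.73–0.78 | 0.70–0.78 | 11.6–13.1 |

The values of $\theta$ and $\sigma$ for a 30% loss remain admissible at every smaller loss. Using them in (7) gives
$$0.91\,\Omega\le\omega_{\min}\le1.10\,\Omega\qquad(\beta=0.2,\ \ \mu=1\text{ or }2,\ \ \eta\ge0.7).$$

Stronger absorption widens the bounds. For $\alpha=1.38$ and negligible loss, $w_*>0.64$, $\ 0.74\le\lambda\tau\le0.89$ and $0.74\le\omega_{\min}\tau\le1.45$.

As a check, let $\beta\to1$ with $\alpha=r=0$. Then (5) and (6) give $4/5\le\lambda\tau\le5/6$, and the exact constant-coefficient value is $\pi^2/12=0.822$.

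### 3.3 IMVS and the Order of the Back Reaction

With uniform generation, the open-circuit state is uniform and has $R=1$. The IMVS response is proportional to $1/(R_n+sC)$. It is a semicircle with frequency
$$\omega_{oc}=\mu/Q_{oc},\qquad Q_{oc}=\kappa^{-1/\mu}.$$
In physical units, $\omega_{oc}\propto I_0^{1-1/\mu}$.

At short circuit and the same intensity, $R=(Q/Q_{oc})^\mu$. It follows that
$$\frac{\omega_{\min}}{\omega_{oc}}=\frac{\beta\bar Q\,\omega_{\min}}{b\,\xi\,(1-\eta)^{1/\mu}},\qquad \frac{B_\beta}{B_b^{1/\mu}}\le\xi:=\frac{\bar Q}{(\int Q^\mu)^{1/\mu}}\le1. \tag{10}$$
The upper bound on $\xi$ is Jensen's inequality. For the lower bound, put $z=Q/\bar Q$ and $z_0=v^\beta/B_\beta$. Convexity and (3) give $\int(z_0^\mu-z^\mu)\ge\mu\int z^{\mu-1}(z_0-z)\ge0$.

Equations (7) and (10) replace the rule $1-\eta=\omega_{oc}/\omega_{\min}$ by a relation with proved error bounds. By Table 1, that rule reports a loss below 9% for a first order cell that actually loses 30%.

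Coarser bounds hold however large the loss is.

**Theorem 3.** For uniform generation and every $\kappa>0$,
$$1\le\frac\lambda{\omega_{oc}}\le1+\frac\eta{b(1-\eta)},\qquad \frac12\le\lambda\tau\le1,\qquad \lambda\le\omega_{\min}\le288\,\lambda .$$

*Proof.* Take $r=R(1)$. By (8), $\lambda\ge W(1)/(\beta Q(1))\ge\omega_{oc}$. By (8) and (3), $\lambda\le\bar W/(\beta\bar Q)$. Since $R\le Q/Q_{oc}$, we have $\bar Q\ge(1-\eta)Q_{oc}$, and the first claim follows.

Differentiating (1) gives $Ln'=0$. The Wronskian $\psi'n'-\psi n''$ is the positive constant $\psi(1)(1-r)$, so $n'\preceq\psi$. Replacing $\psi$ by $n'$ in (9) gives
$$\lambda\tau\ge\frac{1-(1-b)r}{(1+\beta)\bigl[1-(1-b)r/(1+b)\bigr]}\ge\frac{1+b}{2(1+\beta)}\ge\frac12 .$$

The ordering $n'\preceq\psi$ also gives $\Phi(0)=\int\psi\ge n(1)/\eta$. The first integral of (1) gives $\eta^2=2n(1)[1-r/(1+b)]\le2n(1)W(1)$. For real $s>0$, comparison with a constant potential gives $\Phi(s)\le(sC(1))^{-1/2}$. Together these yield $\Phi(s)/\Phi(0)\le(2\lambda/s)^{1/2}$.

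The nonincreasing density $h$ is a mixture of uniform densities, and $1-\cos u\le3(1-e^{-u})$ for $u\ge0$. Therefore
$$F(\omega)\le3\Phi(\omega)/\Phi(0)\le3(2\lambda/\omega)^{1/2}.$$

On the other hand, put $S(t)=\int_t^\infty h$. Then $F(\lambda)=\lambda\int_0^\infty S\cos\lambda t\,dt$, and $e^{\lambda t}S=\int_0^\infty e^{-\lambda u}K(t+u)\,du$ is convex and nonincreasing. In units with $\lambda=1$, each triangle satisfies
$$\int_0^l(l-t)e^{-t}\cos t\,dt=\frac{l-e^{-l}\sin l}2\ge\frac{l-1+e^{-l}}2=\frac12\int_0^l(l-t)e^{-t}dt .$$
A constant gives equality. Thus $F(\lambda)\ge\lambda\tau/2\ge1/4$, and $F$ attains its maximum at some $\omega\le288\lambda$. ∎

The last constant is crude, but it fixes the intensity exponents. Let $b<1$.

- As $I_0\to\infty$, $\kappa\to0$. Theorem 2 then places $\omega_{\min}/I_0^{1-\beta}$ between positive constants.
- As $I_0\to0$, $\eta^2\le2\kappa^{-1/b}\to0$. Theorem 3 then does the same for $\omega_{\min}/I_0^{1-1/\mu}$.

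For $\beta=0.2$, the exponent falls from 0.8 at high intensity to 0.5 for a second order reaction, or to 0 for a first order reaction.

It remains to determine the effect of a weak back reaction. Let $\lambda_0$ be the rate of the same cell at the same intensity with $k=0$, so that $\lambda_0\propto I_0^{1-\beta}$ exactly.

**Theorem 4.** Under (H), for any $\alpha\ge0$,
$$(1-r/\gamma)^{1-\beta}\le\lambda/\lambda_0\le(1+\sigma)\,\eta^{1-\beta}.$$

*Proof.* Lemma 1 with $V=0$ gives $n\preceq n_0$. The end values of the ratio give $1-r/\gamma\le n/n_0\le\eta$. Hence
$$\eta^{\beta-1}\le C/C_0\le(1-r/\gamma)^{\beta-1},\qquad C_0=\beta n_0^{\beta-1}.$$
Since $v>0$ solves $-v''=(2/v)v$ with the boundary conditions of (1), $\int z'^2\ge2\int z^2/v$ whenever $z(0)=0$. By Lemma 2, $0\le\int R_nz^2\le\sigma\int z'^2$. Insert both estimates in the Rayleigh quotient $\int(z'^2+R_nz^2)/\int Cz^2$. ∎

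For the absorption and back reaction parameters of [1], $\lambda$ is within 2% of $\lambda_0$ at all $I_0\ge10^{17}\,\mathrm{m^{-2}s^{-1}}$. The same is true of a first order reaction with the same $r$. As $r\to0$, the coefficients $C$ and $R_n$ converge in $L^1$ to $C_0$ and $0$, so the spectrum becomes independent of $\mu$. A slope of 0.8 in this range therefore measures $\beta$ and is no evidence for second order kinetics.

The upper bound in Theorem 4 is below one at small losses whenever $b<(1-\beta)\gamma B_b$. This holds for $\beta=0.2$ and $\mu=2$, with either $\alpha=0$ or $\alpha=1.38$. For example, a 20% loss at $\alpha=0$ gives $\lambda<0.95\lambda_0$. The back reaction lowers the Fermi level and so raises $C$, which outweighs the extra decay channel. Adding a recombination rate to the loss-free transport rate would give a correction of the wrong sign.

## 4 Conclusions

In the quasi-static multiple trapping model, under (H), the short-circuit pulse response is log-convex. This leads to closed-form bounds on $\omega_{\min}$, the slowest decay rate and the mean transit time, for reaction orders $1\le\mu\le1/\beta$. For uniform generation the bounds become exact as $\beta\to0$. At $\beta=0.2$ they fix $\omega_{\min}$ to within 10% for first or second order losses up to 30%.

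Within this model, both questions left in [1] are answered. A first order reaction gives the same high-intensity IMPS law as a second order one. For uniform generation, the order is revealed by the IMVS exponent and by the low-intensity IMPS exponent, which both equal $1-1/\mu$.

Three limitations remain. The bounds on $\omega_{\min}$ are wide for strong absorption or heavy losses. The dark density, omitted here, must matter at sufficiently low intensity. Finally, the capture rate tabulated in [1] gives $c\,n(1)\tau\lesssim1$, so these results are not a check of the curves computed there. At such slow capture only the bounds on $\tau$ carry over, with the loss taken as a function of $n$. Bounding $\omega_{\min}$ in that regime remains open.
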